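# A short proof of the Rezk–Yalin fibre sequence for algebras over a prop

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yalin's theorem identifies the space of $P$-algebra structures on a chain complex, for a cofibrant dg prop $P$, with a homotopy fibre of the forgetful map of classifying spaces. We give a short proof, using the bar construction of a finite chain of complexes and two liftings. It gives the theorem as stated, over any field, for all cofibrant props with non-empty inputs or non-empty outputs. In characteristic zero the theorem was also asserted without this hypothesis. We show that it is false in that generality, for instance for homotopy Frobenius algebras, and we prove a corrected form valid for every cofibrant prop.

## 1. Introduction

### The statement

Let $\mathbb K$ be a field, and let $W$ be the category of $\mathbb Z$-graded chain complexes over $\mathbb K$ and quasi-isomorphisms. "Prop" means dg prop, and $P(m,n)$ is the complex of operations with $m$ inputs and $n$ outputs. Let $W^P$ be the category of $P$-algebras and their quasi-isomorphisms. We write $N$ for the nerve, formed in a larger universe.

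A prop has *non-empty inputs* if $P(0,0)=\mathbb K$ and $P(0,n)=0$ for $n>0$. *Non-empty outputs* is the symmetric condition. We call $P$ *one-sided* if it satisfies either condition.

Take the componentwise quasi-isomorphisms and surjections as weak equivalences and fibrations. Then the props with non-empty inputs (or outputs) form a semi-model category over any field, and all props form a model category in characteristic zero [F, Theorems 4.9 and 5.5]. As in [Y2], "cofibrant" refers to this model category in characteristic zero, and to one of the two semi-model categories otherwise.

Let $P$ be cofibrant and let $P^\bullet$ be any *cosimplicial frame* on it. This is a Reedy cofibrant cosimplicial prop with $P^0=P$ whose codegeneracies $r\colon P^q\to P$ are quasi-isomorphisms. The moduli space of $P$-algebra structures on a complex $X$ is
$$P\{X\}=\operatorname{Mor}(P^\bullet,\operatorname{End}_X).$$
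Yalin's theorem [Y2, Theorem 0.1] asserts that
$$
\begin{array}{ccc}
P\{X\}&\longrightarrow& NW^P\\
\downarrow&&\downarrow\\
\{X\}&\longrightarrow& NW
\end{array}\tag{1}
$$
is a homotopy pullback.

As in [Y2, §4.2], the top arrow stands for a zigzag. Put
$$M=\operatorname{diag}\big([q]\mapsto NW^{P^q}\big).$$
The strict fibre of $M\to NW$ over $X$ is $P\{X\}$, and restriction along the maps $r$ gives $\iota\colon NW^P\to M$. The zigzag is
$$P\{X\}\longrightarrow M\xleftarrow{\ \iota\ }NW^P,$$
and it lies over $NW$. So the assertion has two parts, which we prove separately.

**Theorem 1.** *For every cofibrant prop $P$ and every complex $X$, the canonical map from $P\{X\}$ to the homotopy fibre of $M\to NW$ over $X$ is a weak equivalence.*

**Theorem 2.** *If $P$ is cofibrant and one-sided, then $\iota$ is a weak equivalence. Hence (1) is a homotopy pullback for every $X$, over any field.*

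In characteristic zero, [Y2] asserts (1) also for props that are not one-sided. That assertion is false.

**Theorem 3.** *Let $\operatorname{char}\mathbb K=0$. In each case below, $P$ is cofibrant and $P\{X\}$ is connected, but the homotopy fibre of $NW^P\to NW$ over $X$ is disconnected. So (1) is not a homotopy pullback, however its top arrow is defined.*

* *(a) $P$ is free on two cycles of degree $0$, of biarities $(2,0)$ and $(0,2)$, and $X=0$.*
* *(b) $P$ is any cofibrant resolution of the prop of commutative Frobenius algebras with unit and counit, and $X=0$.*
* *(c) $P$ is free on $a,da$ of biarity $(m,0)$ and $u,du$ of biarity $(0,n)$, where $|a|=|u|=0$ and $m,n\ge1$ are arbitrary, and $X=\mathbb K$.*
* *(d) $P$ is free on $t,dt$ of biarity $(0,0)$, where $|t|=0$, and $X=\mathbb K$.*

By (c) and (d), no weaker condition on the biarities of the generators can replace one-sidedness in Theorem 2. For arbitrary cofibrant props, Theorem 1 is the corrected statement: replace $NW^P$ by $M$.

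### Previous work and what is new

Rezk [R, Theorem 1.1.5] proved the theorem for operads in simplicial sets and simplicial modules. Muro [M] and Carmona [C, §4.4] treated operads in more general model categories. Related recent results concern zigzags of quasi-isomorphisms over one-sided properads of cobar type [HLV] and rectification of coalgebras over cofibrant operads [PRY].

For props, the only earlier argument I know is Yalin's. It has four stages:

1. homotopy invariance of $NW^P$, the main theorem of a separate paper [Y1];
2. functorial factorizations of algebra morphisms, built from coloured props and dg categories of "universal twisted sums" [Y2, §2];
3. a comparison between surjective and arbitrary quasi-isomorphisms of algebras [Y2, §3];
4. Rezk's argument [Y2, §4].

The proof below does without stages 2 and 3. We resolve only the underlying complexes, by a bar construction indexed by the simplices of $NW$. The two-out-of-six property then identifies the homotopy fibre. Of stage 1 we need only a special case, which we prove by two liftings. This proof, the generality of Theorem 1, and the counterexamples are the contributions of this paper. No result of [R], [Y1] or [Y2] is used.

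Several ideas are borrowed. The space $M$, read in both simplicial directions, comes from Rezk. Endomorphism props of diagrams come from Fresse, following Rezk, and Lemma 4 is a version for chains of [F, Lemma 7.2]. Obtaining a functorial homotopy by lifting at the level of props is Yalin's idea in [Y1].

## 2. Standard facts

For diagrams of complexes $C,D$ of the same shape, let $\operatorname{Hom}(C,D)$ be the complex of natural graded maps. A diagram $F$ has an endomorphism prop
$$\operatorname{End}_F(m,n)=\operatorname{Hom}(F^{\otimes m},F^{\otimes n}),$$
with tensor powers taken termwise. A morphism $R\to\operatorname{End}_F$ is the same as an $R$-algebra structure on each term of $F$ for which all arrows of $F$ are algebra morphisms. Put $P\{F\}=\operatorname{Mor}(P^\bullet,\operatorname{End}_F)$.

Since $\mathbb K$ is a field, tensor powers preserve injections, surjections and quasi-isomorphisms. The Hom complex of two complexes is exact and preserves quasi-isomorphisms in each variable.

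We use four general facts.

**(S1)** A natural transformation induces a homotopy on nerves. A functor induces a weak equivalence on nerves if its comma category over each object has contractible nerve (Quillen's Theorem A) [Q, §1].

**(S2)** A map of bisimplicial sets that is a levelwise weak equivalence, in either direction, induces a weak equivalence of diagonals [GJ, §IV.1].

**(S3)** Let $Y\to S$ be a map from a simplicial space to a simplicial set, so that $Y_p=\coprod_{\sigma\in S_p}Y_\sigma$. Suppose that every simplicial operator $\theta$ induces weak equivalences $Y_\sigma\to Y_{\theta^*\sigma}$. Then, for each vertex $v$, the space $Y_v$ maps by a weak equivalence to the homotopy fibre of $\operatorname{diag}Y\to S$ over $v$ [S, Proposition 1.6].

**(S4)** For a frame $P^\bullet$, each vertex map $P\to P^q$ is an acyclic cofibration, and $\operatorname{Mor}(P^\bullet,-)$ takes quasi-isomorphisms of props to weak equivalences. In the model category case, a levelwise quasi-isomorphism of frames induces a weak equivalence on $\operatorname{Mor}(-,R)$. In that case the homotopy type of $\operatorname{Mor}(P^\bullet,R)$ depends only on the weak equivalence classes of $P$ and $R$. See [H, Chapters 16–17]; every prop is fibrant.

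We add a word on the semi-model category $\mathrm{Prop}_0$ of props with non-empty inputs. Its inclusion into all props has a right adjoint $\tau$. This functor keeps the components with $m\ge1$, and replaces the others by $\mathbb K$ in biarity $(0,0)$ and by $0$ elsewhere. Therefore *maps out of props with non-empty inputs, and lifting problems for them, only involve the biarities with $m\geq 1$.*

The assertion of (S4) about $\operatorname{Mor}(P^\bullet,-)$ holds in $\mathrm{Prop}_0$ for the usual reason. It holds for acyclic fibrations by Reedy cofibrancy. Given a quasi-isomorphism $R\to R'$ in $\mathrm{Prop}_0$, choose an acyclic fibration $C\to R$ with $C$ cofibrant. Factor $C\to R\times R'$ as an acyclic cofibration $C\to Z$ followed by a fibration. The maps $C\to R$, $Z\to R$ and $Z\to R'$ are acyclic fibrations, and two-out-of-three concludes. For arbitrary props $R,R'$, apply $\tau$ first.

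## 3. Proof of Theorem 1

A *chain* is a diagram indexed by some $[p]=\{0<\dots<p\}$.

### Chains of injections

**Lemma 4.** *Let $F=(F_0\to\dots\to F_p)$ be a chain of injective quasi-isomorphisms.*

* *(a) Each projection $\operatorname{End}_F\to\operatorname{End}_{F_i}$ is a quasi-isomorphism.*
* *(b) If $F\to G$ is a termwise surjective quasi-isomorphism of chains, then the projection $\operatorname{End}_{F\to G}\to\operatorname{End}_G$ is a quasi-isomorphism.*

*Proof.* Fix $m,n\ge0$. Then $C=F^{\otimes m}$ is a chain of injective quasi-isomorphisms, also when $m=0$. Put $C_{-1}=0$. Graded linear maps extend along injections, so for any chain $D$ there are exact sequences, natural in $D$,
$$0\to\operatorname{Hom}(C_i/C_{i-1},D_i)\to\operatorname{Hom}(C|_{[i]},D|_{[i]})\to\operatorname{Hom}(C|_{[i-1]},D|_{[i-1]})\to0 .$$
By induction on $i$, the functor $\operatorname{Hom}(C,-)$ takes termwise surjections to surjections and termwise quasi-isomorphisms to quasi-isomorphisms.

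(a) Take $D=F^{\otimes n}$. The map from $D$ to the constant chain on $D_p$ is a termwise quasi-isomorphism. Applying $\operatorname{Hom}(C,-)$ shows that the top arrow in the commutative square
$$
\begin{array}{ccc}
\operatorname{Hom}(C,D)&\longrightarrow&\operatorname{Hom}(C_p,D_p)\\
\downarrow&&\downarrow\\
\operatorname{Hom}(C_i,D_i)&\longrightarrow&\operatorname{Hom}(C_i,D_p)
\end{array}
$$
is a quasi-isomorphism. So are the right and bottom arrows, and hence so is the left one.

(b) In biarity $(m,n)$, the projection is a base change of the surjective quasi-isomorphism $\operatorname{Hom}(C,F^{\otimes n})\to\operatorname{Hom}(C,G^{\otimes n})$. ∎

### Replacing all maps by injections

Let $J$ be the category whose objects are the chains $x=(X_0\to\dots\to X_k)$ in $W$, for $k\geq0$. A morphism $y\to x$ is an inclusion of a subchain, that is, a strictly increasing map $\theta\colon[l]\to[k]$ with $y=x\theta$. We define two functors $L,B\colon J\to W$.

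The first takes the last term: $Lx=X_k$, and $L\theta$ is the map $X_{\theta(l)}\to X_k$.

The second is the usual bar construction,
$$Bx=\bigoplus_{0\le i_0<\dots<i_s\le k}[i_0\dots i_s]\otimes X_{i_0},$$
where the symbol $[i_0\dots i_s]$ has degree $s\ge 0$, and
$$d\big([i_0\dots i_s]\otimes a\big)=\sum_{t=0}^s(-1)^t[i_0\dots\widehat{i_t}\dots i_s]\otimes a+(-1)^s[i_0\dots i_s]\otimes da .$$
In the term $t=0$ the element $a$ is pushed forward to $X_{i_1}$, and the sum is omitted if $s=0$. The map $B\theta$ is the evident inclusion of summands, so it is **injective**.

Define a natural transformation $\alpha\colon B\to L$ by the maps $X_i\to X_k$ on the summands $[i]\otimes X_i$, and by zero on the others. Each $\alpha_x$ is a **surjective quasi-isomorphism**. Indeed, it maps the subcomplex $[k]\otimes X_k$ isomorphically onto $X_k$. The quotient by this subcomplex has the contracting homotopy
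$$[i_0\dots i_s]\otimes a\longmapsto(-1)^{s+1}[i_0\dots i_s\,k]\otimes a,$$
read as zero if $i_s=k$. It follows that each $B\theta$ is a quasi-isomorphism.

On a one-term chain $(X)$ we identify $B(X)=L(X)=X$, and $\alpha$ is the identity.

### The comparison

Let $F$ be one of $L$, $B$, $\alpha$, where $\alpha$ is viewed as a functor from $J$ to arrows of complexes. For a prop $R$, define a category $J_F^R$. An object is an object $x$ of $J$ together with an $R$-algebra structure on the complex or arrow $Fx$. A morphism is a morphism $\theta$ of $J$ such that $F\theta$ preserves the structures. Put
$$M_F=\operatorname{diag}\big([q]\mapsto NJ_F^{P^q}\big).$$
Reading this bisimplicial set in the other direction gives
$$M_F=\operatorname{diag}\Big([p]\mapsto\coprod_{\sigma\colon[p]\to J}P\{F\sigma\}\Big),\tag{2}$$
where $\alpha\sigma$ is the map of chains $B\sigma\to L\sigma$. There are forgetful maps
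$$M_\alpha\to M_L\to M\qquad\text{and}\qquad M_\alpha\to M_B\to M .$$

**Step 1. The maps $M_L\to M$ and $NB\colon NJ\to NW$ are weak equivalences.**

Let $R$ be any prop, and consider the comma category of $L\colon J_L^R\to W^R$ over an algebra $A$. An object consists of a chain $x$, an algebra structure on its last term $X_k$, and a morphism $X_k\to A$ in $W^R$. Appending this morphism gives the chain
$$x*A=(X_0\to\dots\to X_k\to A).$$
With the given structure on $A$ and the map $\mathrm{id}_A$, this is again an object of the comma category. The construction is functorial: extend $\theta$ by sending the new last index to the new last index. The subchain inclusions
$$x\longrightarrow x*A\longleftarrow(A)$$
are natural, so the comma category is contractible.

By (S1), $NJ_L^R\to NW^R$ is a weak equivalence. Taking $R=P^q$ and using (S2) proves the first claim. Taking for $R$ the initial prop, whose algebras are just complexes, shows that $NL\colon NJ\to NW$ is a weak equivalence. The map $NB$ is homotopic to $NL$ through $\alpha$.

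**Step 2. The composite $M_\alpha\to M_B\to M$ is a weak equivalence.**

By Lemma 4(b) and (S4), each map $P\{\alpha\sigma\}\to P\{L\sigma\}$ is a weak equivalence. By (2) and (S2), so is $M_\alpha\to M_L$. By Step 1, so is the composite $M_\alpha\to M_L\to M$.

Now $\alpha$ is a natural transformation between the two functors $B,L\colon J_\alpha^{P^q}\to W^{P^q}$, compatible with the simplicial operators in $q$. Hence the two composites $M_\alpha\to M$ are homotopic.

**Step 3. $P\{X\}$ is the homotopy fibre of $M_B\to NJ$ over $(X)$.**

Each $B\sigma$ is a chain of injective quasi-isomorphisms. A simplicial operator $\theta$ induces a map $\operatorname{End}_{B\sigma}\to\operatorname{End}_{B\sigma\theta}$. This is a quasi-isomorphism: project both sides to a common term and apply Lemma 4(a). By (S4), we may apply (S3) to (2), which gives the claim.

**Conclusion.** Consider the commutative diagram
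$$
\begin{array}{ccccccc}
P\{X\}&\to&M_\alpha&\to&M_B&\to&M\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\{(X)\}&\to&NJ&=&NJ&\xrightarrow{NB}&NW.
\end{array}
$$
The first map exists because a structure on the identity arrow of $X$ is just a structure on $X$. Passing to vertical homotopy fibres gives maps
$$P\{X\}\xrightarrow{\ u\ }\Phi_\alpha\xrightarrow{\ v\ }\Phi_B\xrightarrow{\ w\ }\Phi .$$
By Step 3, $vu$ is a weak equivalence. By Steps 1 and 2, so is $wv$. Thus $v$ has both a right and a left inverse in the homotopy category. Hence $v$, $u$ and $w$ are all weak equivalences. Their composite is the canonical map of Theorem 1. ∎

## 4. Proof of Theorem 2

Assume that $P$ has non-empty inputs. The other case is treated at the end.

### Choice of frame

We may assume that $P^\bullet$ is a frame in $\mathrm{Prop}_0$. In positive characteristic this holds by convention.

In characteristic zero, take a Reedy cofibrant replacement $\widetilde P^\bullet\to\tau P^\bullet$ in $\mathrm{Prop}_0$ that is the identity of $P$ in degree $0$. The inclusion of $\mathrm{Prop}_0$ preserves colimits and cofibrations, because it has the right adjoint $\tau$, which preserves acyclic fibrations. So $\widetilde P^\bullet\to P^\bullet$ is a map of frames on $P$, hence a levelwise quasi-isomorphism.

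The induced map $M\to\widetilde M$ lies over $NW$ and commutes with $\iota$. By Theorem 1 and (S4), it is a weak equivalence on all homotopy fibres, and therefore a weak equivalence. So we may replace $P^\bullet$ by $\widetilde P^\bullet$.

Now fix $q$ and put $Q=P^q$. Let $j\colon P\to Q$ be a vertex map, so that $rj=\mathrm{id}$. By (S2), it suffices to show that $r^*\colon W^P\to W^Q$ induces a homotopy equivalence on nerves. Since $j^*r^*=\mathrm{id}$, it suffices by (S1) to connect $r^*j^*=(jr)^*$ to the identity of $W^Q$ by natural transformations.

### A functorial cylinder

For props $E$ and $Q$, the formula $(E\otimes Q)(m,n)=E(m,n)\otimes Q(m,n)$ defines a prop. The tensor product of an $E$-algebra and a $Q$-algebra is an $(E\otimes Q)$-algebra, functorially in both. Note that $\operatorname{End}_{\mathbb K}\otimes Q=Q$.

Let $I$ be the cellular chain complex of the interval, with vertices $e_0,e_1$ and augmentation $\epsilon\colon I\to\mathbb K$. Let $E$ be the endomorphism prop of the diagram
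$$\mathbb K\xrightarrow{\ e_0\ }I\xleftarrow{\ e_1\ }\mathbb K.\tag{3}$$
Thus $E(m,n)$ consists of the graded maps $\phi\colon I^{\otimes m}\to I^{\otimes n}$ such that
$$\phi(e_i^{\otimes m})=\lambda_i\,e_i^{\otimes n}\qquad(i=0,1)$$
for scalars $\lambda_0,\lambda_1$. Let $E'\subset E$ be the subprop on which $\lambda_0=\lambda_1=:\lambda$ and $\epsilon^{\otimes n}\phi=\lambda\,\epsilon^{\otimes m}$.

For $m\ge1$, the cycles $e_0^{\otimes m}$ and $e_1^{\otimes m}$ are linearly independent. This is why one-sidedness is needed. It has two consequences in all biarities with $m\ge1$:

* The map $(\lambda_0,\lambda_1)\colon E(m,n)\to\mathbb K^2$ is surjective.
* The map $\lambda\colon E'(m,n)\to\mathbb K$ is a surjective quasi-isomorphism.

For the second point, obtain a preimage of $1$ by sending $e_i^{\otimes m}$ to $e_i^{\otimes n}$, and $z$ to $\epsilon^{\otimes m}(z)\,e_0^{\otimes n}$ on a graded complement. The kernel is
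$$\operatorname{Hom}\big(I^{\otimes m}/\langle e_0^{\otimes m},e_1^{\otimes m}\rangle,\ \ker\epsilon^{\otimes n}\big),$$
which is acyclic because $\ker\epsilon^{\otimes n}$ is.

Since $P$ is cofibrant with non-empty inputs, the map $\lambda\otimes1\colon E'\otimes P\to P$ has a section. Composing this section with $E'\otimes P\to E\otimes Q$ gives the top arrow of a commutative square
$$
\begin{array}{ccc}
P&\longrightarrow&E\otimes Q\\
{\scriptstyle j}\big\downarrow&&\big\downarrow{\scriptstyle(\lambda_0\otimes1,\ \lambda_1\otimes1)}\\
Q&\xrightarrow{(\mathrm{id},\,jr)}&Q\times Q.
\end{array}
$$
The left arrow is an acyclic cofibration in $\mathrm{Prop}_0$ with cofibrant source. The right arrow is surjective in all biarities with $m\ge1$. So there is a lift $h\colon Q\to E\otimes Q$.

For a $Q$-algebra $A$, tensor the diagram of $E$-algebras (3) with $A$ and restrict along $h$. This gives quasi-isomorphisms of $Q$-algebras, natural in $A$,
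$$A\longrightarrow h^*(I\otimes A)\longleftarrow(jr)^*A,$$
as required.

If $P$ has non-empty outputs, replace $I$, $e_0$, $e_1$ and $\epsilon$ by their linear duals. Transposition identifies the new $E(m,n)$ and $E'(m,n)$ with the old $E(n,m)$ and $E'(n,m)$. The two properties above then hold for $n\ge1$, and the same liftings give the natural zigzag with its arrows reversed.

Thus $\iota$ is a weak equivalence over $NW$, and Theorem 1 shows that (1) is a homotopy pullback. ∎

## 5. Proof of Theorem 3

This section is independent of the previous two. In each case we find two $P$-algebras whose underlying complexes are quasi-isomorphic to $X$, but which are not connected by any zigzag of algebra morphisms. The homotopy fibre over $X$ is then disconnected.

### Cases (a) and (b)

In case (a), let $b\in P(2,0)$ and $c\in P(0,2)$ be the generators. In case (b), let them be degree $0$ cycles lifting the Frobenius pairing and copairing. For a $P$-algebra $A$, put
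$$T_A=(b_A\otimes1)(1\otimes c_A)\colon A\to A .$$
Let $f\colon A\to A'$ be a morphism of $P$-algebras, so that $b_{A'}(f\otimes f)=b_A$ and $(f\otimes f)c_A=c_{A'}$. As in the classical proof that morphisms of Frobenius algebras are invertible (cf. [K, Lemma 2.4.5]), define
$$g=(b_{A'}\otimes1)(1\otimes f\otimes1)(1\otimes c_A)\colon A'\to A .$$
Then $gf=T_A$ and $fg=T_{A'}$. So $T_A$ is nilpotent if and only if $T_{A'}$ is, and nilpotence of $T$ is invariant under zigzags.

On the zero algebra, $T$ is nilpotent. Now take the graded commutative algebra
$$A=\Lambda(x,y),\qquad|x|=1,\quad|y|=-1,\quad dx=1,\quad dy=0 .$$
It has basis $1,x,y,xy$, and it is acyclic because $dx=1$ and $d(xy)=y$. The coefficient of $xy$ is a chain map $\varepsilon\colon A\to\mathbb K$ of degree $0$, and the pairing $\varepsilon(aa')$ is nondegenerate. So $A$ is a commutative dg Frobenius algebra, and hence a $P$-algebra in both cases. Its operator $T_A$ is the identity, which is not nilpotent. Thus no zigzag connects $A$ to $0$.

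It remains to see that $P\{0\}$ is connected. In case (a) it has exactly one vertex. In case (b) its homotopy type does not depend on the resolution, so we may compute it with a resolution concentrated in degrees $\ge0$. Since $\operatorname{End}_0$ is concentrated in degree $0$, every morphism $P\to\operatorname{End}_0$ then factors through $H_0P$, the Frobenius prop. The zero complex has exactly one Frobenius structure, so again there is exactly one vertex.

### Cases (c) and (d)

Here the map from the initial prop to $P$ is a coproduct of generating acyclic cofibrations. So $P$ is cofibrant and $P\{X\}$ is contractible.

In case (c), a $P$-algebra is a complex $A$ with arbitrary degree $0$ linear maps $a\colon A^{\otimes m}\to\mathbb K$ and $u\colon\mathbb K\to A^{\otimes n}$. Every algebra morphism preserves the scalar $a^{\otimes n}\circ u^{\otimes m}$. On $A=\mathbb K$ this scalar takes both values $0$ and $1$. In case (d), the same argument applies to the scalar $t$. ∎

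**Remark.** Cases (c) and (d) also show that the homotopy invariance theorem [Y1, Theorem 0.1] fails for general cofibrant props. The path objects used in [Y1] and [Y2] need not exist. If $Z\to A\oplus A$ is surjective and both projections preserve an operation $\varepsilon$ of biarity $(1,0)$, then $\varepsilon(a)=\varepsilon(a')$ for all $a,a'\in A$, so $\varepsilon=0$ on $A$. Dually, a nonzero operation of biarity $(0,1)$ rules out cylinders. For one-sided props, one of the two constructions is always available, as in Section 4. Theorem 1 needs neither.
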